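\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Hom}{\mathtt{Hom}\,}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathtt{N}}

\title[Warmth and complexes of graph homomorphisms]{The homotopy type of
$\Hom(K_2,G)$ does not bound the warmth of $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dochtermann and Freij-Hollanti conjectured that the Brightwell--Winkler warmth
of a graph $G$ is at most the connectivity of $\Hom(K_2,G)$ plus three. We
disprove this: for every $n\geq 3$ there is a graph $G$ of warmth and chromatic
number $n$ for which $\Hom(K_2,G)$ is homotopy equivalent to a circle.

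More generally, let $G$ be connected and not bipartite, let $n\geq\chi(G)$, and
let $3\leq w\leq n$. We embed $G$ into a graph of warmth $w$ and chromatic
number $n$ without changing the $\Z_2$-homotopy type of $\Hom(K_2,G)$.
\end{abstract}

\maketitle

\section{Introduction}

The homomorphisms into a graph $G$ yield two rather different lower bounds for
its chromatic number. The first is topological. Lov\'asz \cite{Lov} proved, in
the language of \cite{BK}, that
\[ \chi(G)\geq\conn\Hom(K_2,G)+3, \]
where $\conn$ denotes topological connectivity. The second comes from
statistical physics. Brightwell and Winkler \cite{BW} defined the
\emph{warmth} $\zeta(G)$, see Definition~\ref{warmth}, and proved that
$\chi(G)\geq\zeta(G)$. The warmth measures how much a tree must branch before
the values of a homomorphism to $G$ on arbitrarily distant vertices can
restrict its value at the root.

Both bounds are sharp for complete graphs. Dochtermann and Freij-Hollanti
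\cite{DF} conjectured that the first one is always at least as good as the
second:
\begin{center}
{\it for every finite graph $G$, $\ \zeta(G)\leq\conn\Hom(K_2,G)+3$.}
\end{center}

The gap between $\chi(G)$ and the topological bound is known to be unbounded.
Walker \cite{Wal} observed this for graphs without short cycles. Matsushita
\cite{Mat} showed that a nonbipartite graph can be enlarged to one of
arbitrarily large chromatic number while the homotopy type of $\Hom(K_2,-)$ is
kept. Both results rest on graphs of large girth, and a graph of girth at least
$5$ has warmth at most $3$, see \cite{BW}. In fact, large warmth forces large
complete bipartite subgraphs \cite{DF}, and these are the cells of
$\Hom(K_2,G)$. We know of no earlier counterexample to the conjecture.

We show here that, once $\Hom(K_2,G)$ is connected, its homotopy type gives no
upper bound on $\zeta(G)$ at all. Our main result, Theorem~\ref{main}, starts
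with any connected nonbipartite graph $G$ and any integers $3\leq w\leq n$ with
$n\geq\chi(G)$. It produces a graph $H\supseteq G$ such that
\[ \zeta(H)=w,\qquad \chi(H)=n,\qquad \Hom(K_2,H)\simeq_{\Z_2}\Hom(K_2,G). \]
So the conjecture cannot be repaired by changing the constant, by assuming
simple connectivity, or by replacing connectivity with homology or with the
$\Z_2$-index. Corollary~\ref{all} lists all the pairs $(\zeta,\chi)$ which occur
with a given homotopy type.

The construction has parallels with two observations of \v{C}uki\'c and Kozlov
\cite{CK}. The first underlies their description of $\Hom(C_m,C_n)$, $n\neq4$,
by returning points. A vertex of a closed walk in $C_n$ can be moved only where
the walk turns back, and therefore the winding number is constant on connected
components. The second is that doubling a vertex of the target graph does not
change the homotopy type. We build a graph $H$, together with a homomorphism to
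a dense graph $\Gamma$, such that the first rule holds for the images in
$\Gamma$ of walks in $H$, apart from a list of exceptions of our choice. This
list determines the topology. The rule is enforced through labels, and every
vertex of $\Gamma$ has many interchangeable labels. On a tree we can pass to
distinct labels, after which the rule imposes nothing. This makes $H$ warm.

The vertices of $H$ are local pictures of labeled graphs. Similar graphs were
used by Linial \cite{Lin} and by H\"aggkvist and Hell \cite{HH}, and Wrochna
\cite{Wro} proved that a related construction preserves the $\Z_2$-homotopy type
of $\Hom(K_2,-)$.

The case $G=K_3$ needs a comment. As evidence for the conjecture, it is
asserted in \cite{DF} that $\zeta(G)\leq3$ whenever $\Hom(K_2,G)$ has infinite
first homology group. Our examples contradict this assertion as well. For this
reason we check one of them directly, by an explicit cocycle, in
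Section~\ref{winding}. The failure of the conjecture does not depend on this
case, since one may also take $G=K_4$.

\section{Basic notations and definitions}

Graphs are undirected and have no loops. They are finite, except for one
auxiliary tree in the proof of Theorem~\ref{main}.\\
$\circ$ We put $[n]=\{1,\dots,n\}$. The complete graph on $[n]$ is $K_n$, and
$C_m$ is the cycle of length $m$.\\
$\circ$ The set of neighbors of a vertex $v$ is $\N(v)$. For a set $A$ of
vertices, $\N(A)=\bigcup_{v\in A}\N(v)$.

\begin{DEF}
The polyhedral complex $\Hom(T,G)$ has one cell for each map $\eta$ from $V(T)$
to the nonempty subsets of $V(G)$ such that $\eta(u)\times\eta(v)\subseteq E(G)$
for all edges $uv$ of $T$. The faces of $\eta$ are obtained by passing to
subsets.
\end{DEF}

The vertices of $\Hom(T,G)$ are the homomorphisms $T\to G$. We write the cells
of $\Hom(K_2,G)$ as pairs $(A,B)$. The map $(A,B)\mapsto(B,A)$ is a free
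$\Z_2$-action. If $G$ has no isolated vertices, then $\Hom(K_2,G)$ is connected
exactly when $G$ is connected and not bipartite.

\begin{DEF}[\cite{BW,DF}]\label{warmth}
Let $d\geq1$. A nonempty family $\mathcal A$ of nonempty proper subsets of
$V(G)$ is \textbf{$d$-stable} if for each $A\in\mathcal A$ there are
$A_1,\dots,A_d\in\mathcal A$, not necessarily distinct, such that
\[ A=\N(A_1)\cap\dots\cap\N(A_d). \]
The \textbf{warmth} $\zeta(G)$ is the least $w\geq2$ for which $G$ has a
$(w-1)$-stable family.
\end{DEF}

A $d$-stable family is also $(d+1)$-stable. Hence $\zeta(G)\geq d+2$ if and only
if $G$ has no $d$-stable family.

\begin{prop}[\cite{BW}]\label{bw}
If $G$ has an edge, then $\zeta(G)\leq\chi(G)$.
\end{prop}

\noindent{\bf Some examples:}
\begin{itemize}
\item The singletons of $K_n$ form an $(n-1)$-stable family, and $\zeta(K_n)=n$.
The complex $\Hom(K_2,K_n)$ is a sphere $S^{n-2}$, see \cite{BK}.
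\item If $G$ is connected and not bipartite, then $\zeta(G)\geq3$. Indeed, for
every $t$, a member of a $1$-stable family would have the form $\N^t(B)$ with
$B\neq\emptyset$. But $\N^t(B)=V(G)$ for large $t$.
\end{itemize}

We identify a complex with its face poset, and use three standard facts. The
first two can be found in \cite[Section 10]{Bj}, and the third in
\cite[Chapter II]{Bre}.

\begin{prop}\label{tools}
\begin{enumerate}
\item Order-preserving maps $f,g:P\to Q$ of finite posets with $f\leq g$ are
homotopic.
\item An order-preserving map $f:P\to Q$ of finite posets is a homotopy
equivalence if $f^{-1}(Q_{\geq q})$ is contractible for every $q\in Q$.
\item If an equivariant map between free $\Z_2$-CW complexes is a homotopy
equivalence, then it is a $\Z_2$-homotopy equivalence.
\end{enumerate}
\end{prop}

\section{Subcomplexes of $\Hom(K_2,\Gamma)$}

In this section we enlarge $G$ to a dense graph $\Gamma$. The whole complex
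$\Hom(K_2,\Gamma)$ has the wrong homotopy type, so we keep only some of its
cells.

\begin{DEF}
A cell $(A,B)$ is a \textbf{star} if $|A|=1$ or $|B|=1$. A \textbf{frame} on a
graph $\Gamma$ is a $\Z_2$-invariant subcomplex of $\Hom(K_2,\Gamma)$ which
contains all the stars.
\end{DEF}

\begin{lem}\label{expand}
Let $X$ be a frame on a graph $\Gamma$ without isolated vertices. Let $\Gamma'$
be obtained by adding a new edge $uv$, where either
\begin{enumerate}
\item[(a)] $u$ is a new vertex and $v\in V(\Gamma)$, or
\item[(b)] $\Gamma$ contains a path $u,a,b,v$.
\end{enumerate}
Then there is a frame $X'$ on $\Gamma'$ which collapses onto $X$.
\end{lem}

\begin{proof}
Add to $X$ all the new stars. In case (b), add also the square
$\sigma=(\{u,b\},\{a,v\})$ and its mirror image. All proper faces of a square are
stars, so we obtain a frame $X'$. Each new cell contains exactly one of the
vertices $(\{u\},\{v\})$ and $(\{v\},\{u\})$. By symmetry it suffices to remove
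the cells containing the first one.

In case (a), these are the cells $(A,\{v\})$ with $u\in A$. Fix a neighbor $b$ of
$v$ in $\Gamma$. For $b\notin A$, match $(A,\{v\})$ with $(A\cup\{b\},\{v\})$.
Taken in order of decreasing dimension, the matched pairs are elementary
collapses.

In case (b), the same matching removes the cells $(A,\{v\})$ with $u\in A$ and
$A\not\subseteq\{u,b\}$. Matching along $a$ removes the cells $(\{u\},B)$ with
$v\in B$ and $B\not\subseteq\{a,v\}$. Four cells remain. We collapse $\sigma$
with $(\{u\},\{a,v\})$, and then $(\{u,b\},\{v\})$ with $(\{u\},\{v\})$.
\end{proof}

\begin{lem}\label{dense}
Let $G$ be connected and not bipartite, let $n\geq\max\{\chi(G),4\}$, and let
$3\leq w\leq n$. There are a graph $\Gamma\supseteq G$ and a frame $X$ on
$\Gamma$, collapsing onto $\Hom(K_2,G)$, such that:
\begin{enumerate}
\item $\Gamma$ is $n$-colorable and has a clique $\{k_1,\dots,k_n\}$;
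\item any $w-2$ vertices of $\Gamma$, not necessarily distinct, have a common
neighbor in $\N(k_1)$;
\item $\Gamma$ has a clique $\{q_1,\dots,q_w\}$ in which each $q_i$ is the only
common neighbor of the other $w-1$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
We start with the frame $\Hom(K_2,G)$ and a proper coloring $c:V(G)\to[n]$. We
use only the operations of Lemma~\ref{expand}, and we keep the coloring proper.

\smallskip\noindent{\it Step 1: a triangle.}
Let $v_1,\dots,v_m$ be an odd cycle with $m\geq5$. Attach to $v_2$ a new vertex
$u$ whose color differs from those of $v_2$, $v_4$ and $v_m$. Join $u$ to $v_m$
using the path $u,v_2,v_1,v_m$, and to $v_4$ using $u,v_2,v_3,v_4$. Now
$u,v_4,\dots,v_m$ is a cycle of length $m-2$. Repeating this, we obtain a
triangle.

\smallskip\noindent{\it Step 2: a clique.}
Suppose that $K$ is a clique with at least three vertices, and that $u\notin K$
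has a neighbor $k\in K$. Then $u$ can be joined to any other $k'\in K$, using a
path $u,k,k'',k'$ with $k''\in K$. So we can attach one new vertex for each color
missing from the triangle, and obtain a clique $K=\{k_1,\dots,k_n\}$ with
$c(k_i)=i$.

\smallskip\noindent{\it Step 3: a complete $n$-partite graph.}
For each ordered pair of distinct $a,b\in[w]$, attach to $k_b$ a new vertex
$r_{ab}$ of color $a$.

Next we join every $u\notin K$ to all $k_i$ with $i\neq c(u)$, treating the
vertices in order of their distance from $K$. By Step 2 it is enough to give $u$
one neighbor in $K$. If it has none, then it has a neighbor $v\notin K$ which
has been treated already, and we use the path $u,v,k_{c(u)},k_{c(v)}$.

Finally we join any nonadjacent $u,v\notin K$ of different colors, using the
path $u,k_{c(v)},k_{c(u)},v$. The graph is now complete $n$-partite.

\smallskip\noindent{\it Step 4: a second clique.}
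For each $i\in[w]$ add a vertex $q_i$ of color $i$, and join it to all $r_{ab}$
with $i\notin\{a,b\}$. The first such edge $q_ir$ is added by operation (a). For
any further edge $q_ir'$ we use a path $q_i,r,k,r'$, where the color of $k\in K$
differs from those of $r$ and $r'$. Then we join $q_a$ to $q_b$, for all
$a\neq b$, using the path $q_a,r_{bi},r_{ai},q_b$ with
$i\in[w]\setminus\{a,b\}$.

\smallskip
Property (1) is clear. Given $w-2$ vertices, there are two colors $a,b\in[w]$
which none of them has, and we may assume that $a\neq1$. Then $r_{ab}$ is
adjacent to all of them and to $k_1$, which proves (2). Property (3) holds since
a vertex outside $\{q_1,\dots,q_w\}$ has at most $w-2$ neighbors in this set.
\end{proof}

\section{The graph of views}

We now turn a frame into a graph. Fix a graph $\Gamma$ with at least one edge, a
frame $X$ on $\Gamma$, and an integer $M\geq1$. The elements of
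$L=V(\Gamma)\times[M]$ are called \emph{labels}, and $p:L\to V(\Gamma)$ is the
projection.

\begin{DEF}
A \textbf{view} is a triple $a=(z_a,S_a,U_a)$ with $z_a\in L$, $S_a\subseteq L$
and $U_a\subseteq L\times L$. A \textbf{rectangle} of $a$ is a pair $(I,J)$ of
nonempty subsets of $L$ such that $z_a\in I$ and $J\times I\subseteq U_a$. The
view is \textbf{admissible} if $(p(I),p(J))\in X$ for each of its rectangles.
\end{DEF}

One should think of $z_a$ as the label of a vertex, of $S_a$ as the labels
permitted on its neighbors, and of $U_a$ as the pairs of labels permitted on the
next two vertices of a walk. Admissibility does not depend on $S_a$.

\begin{DEF}
Two views $a$ and $b$ are \textbf{adjacent} if
\begin{equation}\label{adj}
z_b\in S_a,\qquad z_a\in S_b,\qquad \{z_b\}\times S_b\subseteq U_a,\qquad
\{z_a\}\times S_a\subseteq U_b.
\end{equation}
The graph $H=H(\Gamma,X,M)$ is obtained from the graph of all admissible views
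by deleting its isolated vertices.
\end{DEF}

For a set $A$ of views put $z(A)=\{z_a\mid a\in A\}$, and let $\pi(a)=p(z_a)$.

\begin{lem}\label{project}
If $(A,B)$ is a cell of $\Hom(K_2,H)$, then $(\pi(A),\pi(B))\in X$. In
particular $\pi:H\to\Gamma$ is a homomorphism, and $H$ has no loops.
\end{lem}

\begin{proof}
Fix $a\in A$. For each $b\in B$ we have $z(A)\subseteq S_b$, and hence
$\{z_b\}\times z(A)\subseteq U_a$. So $(z(A),z(B))$ is a rectangle of $a$.
\end{proof}

A \emph{labeling} of a graph $T$ is a map $\ell:V(T)\to L$ such that
$p\circ\ell$ is a homomorphism $T\to\Gamma$. It gives each vertex $v$ the view
\[
\hat\ell(v)=\bigl(\ell(v),\ \ell(\N(v)),\
\{(\ell(u),\ell(t))\mid u\in\N(v),\ t\in\N(u)\}\bigr).
\]
Adjacent vertices receive adjacent views. If $(I,J)$ is a rectangle of
$\hat\ell(v)$, then $(p(I),p(J))$ is a cell of $\Hom(K_2,\Gamma)$. Since $X$
contains all the stars, only the rectangles with $|I|,|J|\geq2$ can prevent
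$\hat\ell(v)$ from being admissible.

\begin{lem}\label{lift}
Let $T$ be a graph, possibly infinite, with no isolated vertices and no
$4$-cycles. Let $\ell$ be a labeling of $T$ in which distinct vertices at
distance at most $4$ have distinct labels. Then $\hat\ell$ is a homomorphism
$T\to H$.
\end{lem}

\begin{proof}
The map $\ell$ is injective on the ball of radius $2$ around any vertex $v$. So a
rectangle of $\hat\ell(v)$ with $|I|,|J|\geq2$ would give a $4$-cycle in $T$.
\end{proof}

\begin{rem}
In a graph of maximal degree $\Delta$, at most $\Delta^4$ other vertices lie
within distance $4$ of a given one. So if $M>\Delta^4$, we can always choose the
second coordinate of a label to make it differ from all labels already chosen
within that distance.
\end{rem}

\section{The homotopy type of $\Hom(K_2,H)$}

\begin{thm}\label{type}
Let $H=H(\Gamma,X,M)$. The map $\Hom(K_2,H)\to X$ induced by $\pi$ is a
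$\Z_2$-homotopy equivalence.
\end{thm}

\begin{proof}
Let $\widetilde X$ be the poset of all pairs $(I,J)$ of nonempty subsets of $L$
with $(p(I),p(J))\in X$. Our map is the composition of the order-preserving maps
\[
\Hom(K_2,H)\xrightarrow{\ \psi\ }\widetilde X\xrightarrow{\ \rho\ }X,
\]
where $\psi(A,B)=(z(A),z(B))$ and $\rho(I,J)=(p(I),p(J))$. It is equivariant, so
by Proposition~\ref{tools}(3) it is enough to prove two claims.

\medskip\noindent{\it Claim 1.} The map $\rho$ is a homotopy equivalence.

\begin{proof}[Proof of Claim 1]
We argue as in the lemma on doubled vertices, \cite[Lemma 3.1]{CK}. Fix
$(C,D)\in X$. On the poset $\rho^{-1}(X_{\geq(C,D)})$ we have
\[
(I,J)\ \geq\ (I\cap p^{-1}(C),\,J\cap p^{-1}(D))\ \leq\ (p^{-1}(C),\,p^{-1}(D)).
\]
The three expressions are order-preserving self-maps of this poset, and the last
one is constant. Now apply Proposition~\ref{tools}(1) and (2).
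\end{proof}

\noindent{\it Claim 2.} The map $\psi$ is a homotopy equivalence.

\begin{proof}[Proof of Claim 2]
Fix $(I,J)\in\widetilde X$ and let $F=\psi^{-1}(I,J)$. Given a cell $(A,B)$ with
$\psi(A,B)\geq(I,J)$, keep only those $a\in A$ with $z_a\in I$ and those $b\in B$
with $z_b\in J$. This is an order-preserving retraction onto $F$ which lies below
the identity. So it suffices to show that $F$ is contractible. Put
\[
A_0=\{(x,J,J\times I)\mid x\in I\},\qquad B_0=\{(y,I,I\times J)\mid y\in J\}.
\]
The rectangles of these views lie below $(I,J)$ or below $(J,I)$, so the views
are admissible. By \eqref{adj}, $(A_0,B_0)\in F$.

For a view $b$ let $\beta(b)=(z_b,I,U_b)$. Take $(A,B)\in F$ and $b\in B$. The
view $\beta(b)$ is admissible. It is adjacent to every $a\in A$, because
$z_a\in I\subseteq S_b$. It is also adjacent to every $(x,J,J\times I)\in A_0$.
Here the only condition to check is $\{x\}\times J\subseteq U_b$, and it holds
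since some $a\in A$ has $z_a=x$ and $S_a\supseteq J$. Therefore
\begin{align*}
(A,B)&\leq(A,B\cup\beta(B))\geq(A,\beta(B))\leq(A\cup A_0,\beta(B))\\
&\geq(A_0,\beta(B))\leq(A_0,\beta(B)\cup B_0)\geq(A_0,B_0)
\end{align*}
is a sequence of order-preserving self-maps of $F$. It joins the identity to a
constant map, so $F$ is contractible.
\end{proof}

The theorem follows.
\end{proof}

\section{The warmth of $H$}

The next proposition makes no assumption on the frame.

\begin{prop}\label{warm}
Let $d\geq1$ and $M>(d+1)^4$. Suppose that $\Gamma$ has a vertex $k$ such that
any $d$ vertices of $\Gamma$, not necessarily distinct, have a common neighbor in
$\N(k)$. Then $H=H(\Gamma,X,M)$ is connected, and $\zeta(H)\geq d+2$.
\end{prop}

\begin{proof}
Let $T$ be the rooted tree whose leaves have height $0$, whose root has height
$10$, and in which every vertex of positive height has $d$ children. Fix
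$k'\in\N(k)$, and consider the view
\[ h_0=\bigl((k,1),\ \{(k',1)\},\ \{((k',1),(k,1))\}\bigr). \]

\noindent{\it Claim.} For every homomorphism $f:T\to H$ there is a homomorphism
$g:T\to H$ which agrees with $f$ on the leaves and maps the root to $h_0$.

\begin{proof}[Proof of the Claim]
Let $\lambda(v)=z_{f(v)}$. We define a new labeling $\ell$ of $T$ as follows.

\medskip
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
height of $v$ & first coordinate of $\ell(v)$ & second coordinate\\
\hline\hline
$0,1,2,3$ & as in $\lambda(v)$ & as in $\lambda(v)$\\
\hline
$4,5,6$ & as in $\lambda(v)$ & new\\
\hline
$7$ & a vertex of $\N(k)$ adjacent to $p(\ell(u))$ & new\\
 & for all children $u$ of $v$ & \\
\hline
$8,9,10$ & $k,k',k$, respectively & $1$\\
\hline
\end{tabular}
\end{center}
\medskip

\noindent The new coordinates are chosen last, one at a time, as in the remark
after Lemma~\ref{lift}. Thus
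\begin{itemize}
\item[$(*)$] a vertex of height $4$, $5$, $6$ or $7$ shares its label $\ell$ with
no other vertex within distance $4$.
\end{itemize}

We show that every view $\hat\ell(v)$ is admissible. Let $(I,J)$ be one of its
rectangles, with $|I|,|J|\geq2$. Take any $x\in I\setminus\{\ell(v)\}$ and two
distinct $y_1,y_2\in J$. For $i=1,2$ there is a path $v,u_i,t_i$ with
$\ell(u_i)=y_i$ and $\ell(t_i)=x$. Since $u_1\neq u_2$, the vertices $t_1$ and
$t_2$ are at distance $4$, and one of them, say $t_1$, is a grandchild of $v$. By
$(*)$ the height of $t_1$ is not between $4$ and $7$. It is not $8$ either, for
then $v$ would be the root and $x=\ell(v)$. So $t_1$ has height at most $3$, and
$v$ has height at most $5$.

Let $D$ be the ball of radius $2$ around $v$. Its vertices have height at most
$7$. By $(*)$, two distinct vertices of $D$ with the same label $\ell$ both have
height at most $3$, so they have the same label $\lambda$. Hence there is a map
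$\tau:\ell(D)\to L$ with $\tau\circ\ell=\lambda$ on $D$. By the preceding
paragraph, each element of $I\cup J$ is the label of a vertex of $D$ of height at
most $6$. Therefore $p\circ\tau=p$ on $I\cup J$.

For each walk $v,u,t$, condition \eqref{adj} gives $\lambda(t)\in S_{f(u)}$, and
then $(\lambda(u),\lambda(t))\in U_{f(v)}$. It follows that $(\tau(I),\tau(J))$
is a rectangle of the admissible view $f(v)$. So
$(p(I),p(J))=(p\tau(I),p\tau(J))\in X$, as required.

Now define
\[
g(v)=\begin{cases}
f(v), & \text{if $v$ has height $0$;}\\
(\lambda(v),\lambda(\N(v)),U_{f(v)}), & \text{if $v$ has height $1$;}\\
\hat\ell(v), & \text{if $v$ has height at least $2$.}
\end{cases}
\]
All these views are admissible, and the root is mapped to $h_0$. It remains to
check \eqref{adj} on the edges at a vertex $v$ of height $1$. If $u$ is a child
of $v$, then $g(u)$ and $g(v)$ are adjacent because
$\lambda(u)\in\lambda(\N(v))\subseteq S_{f(v)}$. Let $u$ be the parent of $v$.
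Then $\ell=\lambda$ on $\N(u)\cup\N(v)$, so three of the four conditions follow
from the definition of $\hat\ell(u)$. The remaining one is
\[
\{\lambda(u)\}\times\lambda(\N(u))\subseteq\{\lambda(u)\}\times S_{f(u)}
\subseteq U_{f(v)}. \qedhere
\]
\end{proof}

Let $h\in V(H)$. As $h$ is not isolated, some homomorphism $T\to H$ maps all the
leaves to $h$. The Claim then yields a walk from $h$ to $h_0$. So $H$ is
connected.

Suppose that $\mathcal A$ is a $d$-stable family in $H$, and let
$A\in\mathcal A$. Going down from the root, choose sets $A_v\in\mathcal A$, for
$v\in V(T)$, such that the root receives $A$, and $A_v=\bigcap_u\N(A_u)$ for each
$v$ of positive height, where $u$ runs over the children of $v$. Going down once
more, choose a homomorphism $f:T\to H$ with $f(v)\in A_v$ for all $v$. Let $g$ be
as in the Claim. By induction on the height, $g(v)\in A_v$ for all $v$. In
particular $h_0\in A$.

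Thus the intersection $C$ of all members of $\mathcal A$ is nonempty. Every
member $\N(A_1)\cap\dots\cap\N(A_d)$ contains $\N(C)$, so $\N(C)\subseteq C$.
Since $H$ is connected, $C=V(H)$. This is impossible, as the members of
$\mathcal A$ are proper subsets.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $G$ be a connected nonbipartite graph, and let $w$ and $n$ be integers with
$3\leq w\leq n$ and $n\geq\chi(G)$. Then $G$ is an induced subgraph of a finite
connected graph $H$ such that $\zeta(H)=w$, $\chi(H)=n$, and the inclusion
$\Hom(K_2,G)\hookrightarrow\Hom(K_2,H)$ is a $\Z_2$-homotopy equivalence.
\end{thm}

\begin{proof}
If $n=3$, then $3\leq\zeta(G)\leq\chi(G)\leq3$, and we take $H=G$. Assume that
$n\geq4$, and let $\Gamma$ and $X$ be given by Lemma~\ref{dense}. By the theorem
of Erd\H{o}s \cite{Erd}, there is a connected graph $W$ without $4$-cycles such
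that $\chi(W)=n$. Choose $M>\max\{w^4,|V(W)|\}$ and put $H=H(\Gamma,X,M)$.

\smallskip\noindent{\it The homotopy type.}
Label $G$ by $\ell(v)=(v,1)$. The rectangles of the views $\hat\ell(v)$ project
to cells of $\Hom(K_2,G)\subseteq X$, so these views are admissible. Two of them
are adjacent exactly when the corresponding vertices of $G$ are. Hence $\hat\ell$
embeds $G$ into $H$ as an induced subgraph. The composition
\[ \Hom(K_2,G)\longrightarrow\Hom(K_2,H)\longrightarrow X \]
is the inclusion, which is a homotopy equivalence by Lemma~\ref{dense}. The
second map is one by Theorem~\ref{type}. So the first map is a homotopy
equivalence too, and Proposition~\ref{tools}(3) applies to it.

\smallskip\noindent{\it The chromatic number.}
By Lemma~\ref{project}, $\chi(H)\leq\chi(\Gamma)=n$. Since $\Gamma$ contains
$K_n$ and $M>|V(W)|$, the graph $W$ has an injective labeling. By
Lemma~\ref{lift} it maps to $H$, so $\chi(H)\geq n$.

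\smallskip\noindent{\it The warmth.}
By Lemma~\ref{dense}(2) and Proposition~\ref{warm} with $d=w-2$, the graph $H$ is
connected and $\zeta(H)\geq w$. For the opposite inequality put, for $i\in[w]$,
\[
A_i^0=\pi^{-1}(q_i),\qquad A_i^{t+1}=\bigcap_{j\in[w]\setminus\{i\}}\N(A_j^t).
\]
By Lemma~\ref{dense}(3) we have $A_i^1\subseteq A_i^0$, and by induction
$A_i^{t+1}\subseteq A_i^t$. So the sets $A_i^t$ stabilize at proper subsets $A_i$
of $V(H)$ which satisfy $A_i=\bigcap_{j\neq i}\N(A_j)$.

To see that these sets are nonempty, take the infinite rooted tree in which each
vertex has $w-1$ children. Map it onto $\{q_1,\dots,q_w\}$ so that each vertex and
its children have $w$ different images. As $M>w^4$, Lemma~\ref{lift} and the
remark after it lift this map to a homomorphism into $H$. By induction on $t$,
the vertices lying over $q_i$ are mapped into $A_i^t$ for all $t$. Hence
$\{A_1,\dots,A_w\}$ is a $(w-1)$-stable family, and $\zeta(H)\leq w$.
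\end{proof}

Taking $G=K_m$ and $w=n$, we see that the conjecture of \cite{DF} fails, by an
arbitrary amount, for every value $m\geq3$ of its right-hand side.

\begin{cor}\label{spheres}
For all $n\geq m\geq3$ there is a graph $H$ with $\zeta(H)=\chi(H)=n$ and
$\Hom(K_2,H)\simeq S^{m-2}$. In particular, $\conn\Hom(K_2,H)+3=m$.
\end{cor}

Csorba \cite{Cso} proved that every finite simplicial complex $Y$ with a free
simplicial $\Z_2$-action is $\Z_2$-homotopy equivalent to $\Hom(K_2,G)$ for some
graph $G$. Let $c(Y)$ be the least chromatic number of such a graph.

\begin{cor}\label{all}
Let $Y$ as above be nonempty and connected. A graph $H$ without isolated vertices
such that $\Hom(K_2,H)\simeq_{\Z_2}Y$, $\zeta(H)=w$ and $\chi(H)=n$ exists if and
only if $3\leq w\leq n$ and $n\geq c(Y)$.
\end{cor}

\begin{proof}
A graph without isolated vertices which realizes $Y$ is connected and not
bipartite. So the conditions are necessary, by Proposition~\ref{bw} and the
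examples after it. For the converse, apply Theorem~\ref{main} to such a graph of
chromatic number $c(Y)$.
\end{proof}

\section{A winding number on $\Hom(C_m,H)$}\label{winding}

We finish with the simplest instance of the construction, which can be checked
without Lemma~\ref{dense} and Theorem~\ref{type}. For $n\geq3$ let
$H_n=H(K_n,X,n^4)$, where the frame $X$ consists of the stars alone.

\begin{thm}
We have $\zeta(H_n)=\chi(H_n)=n$. The first homology group of $\Hom(K_2,H_n)$ is
infinite, and $\Hom(C_m,H_n)$ is disconnected for all $m\geq3$, $m\neq4$.
\end{thm}

\begin{proof}
Any $n-2$ vertices of $K_n$ have a common neighbor other than $1$. So
Proposition~\ref{warm}, Proposition~\ref{bw} and Lemma~\ref{project} give
$n\leq\zeta(H_n)\leq\chi(H_n)\leq n$.

For an edge $ab$ of $H_n$ let $\theta(a,b)$ be $1$ if $(\pi(a),\pi(b))=(1,2)$, let
it be $-1$ if $(\pi(a),\pi(b))=(2,1)$, and let it be $0$ otherwise. If
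$(\{a,a'\},\{b,b'\})$ is a cell, then by Lemma~\ref{project} either
$\pi(a)=\pi(a')$ or $\pi(b)=\pi(b')$. In both cases
\begin{equation}\label{square}
\theta(a,b)+\theta(b,a')=\theta(a,b')+\theta(b',a').
\end{equation}
By Lemma~\ref{lift}, $H_n$ contains a triangle $a_1,a_2,a_3$ with $\pi(a_i)=i$.

Define an integral $1$-cochain on $\Hom(K_2,H_n)$. Its value is
$\theta(a,b')-\theta(a,b)$ on an edge from $(a,b)$ to $(a,b')$, and
$\theta(a,b)-\theta(a',b)$ on an edge from $(a,b)$ to $(a',b)$. Its sum around a
triangular $2$-cell is clearly zero. Its sum around a square is, up to sign,
twice the difference of the two sides of \eqref{square}. So it is a cocycle. On
the closed path
\[ (a_1,a_2),\ (a_1,a_3),\ (a_2,a_3),\ (a_2,a_1),\ (a_3,a_1),\ (a_3,a_2) \]
it takes the value $-4$. Hence this path has infinite order in homology.

For a homomorphism $f:C_m\to H_n$ let
$\omega(f)=\sum_{i\in\Z_m}\theta(f(i),f(i+1))$. By \eqref{square}, changing $f$
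at one vertex does not change $\omega(f)$. So, like the number of returning
points in \cite{CK}, $\omega$ is constant on connected components. For $m\neq4$
there is a closed walk of length $m$ which winds once or twice around the
triangle $a_1,a_2,a_3$. This walk and its reverse have different values of
$\omega$.
\end{proof}

\begin{rem}
One might hope to obtain a $2$-stable family from $\omega$ by letting $A_i$ be
the set of values $f(i)$, as $f$ runs over a suitable component of
$\Hom(C_m,H_n)$. The obstacle is that a vertex of $A_{i-1}$ and a vertex of
$A_{i+1}$ need not come from the same $f$. They may have no common neighbor in
$A_i$, and yet have one elsewhere. In $H_n$ this is made possible by giving them
different labels for the same vertex of $K_n$.
\end{rem}

\end{document}
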